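\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\fa}{\mf{a}}
\newcommand{\fs}{\mf{s}}
\newcommand{\fz}{\mf{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\vac}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Com}{Com}

\theoremstyle{plain}
\newtheorem{criterion}{Criterion}[section]
\newtheorem{Pro}[criterion]{Proposition}
\newtheorem{Lem}[criterion]{Lemma}
\newtheorem{Co}[criterion]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[criterion]{Example}

\title[Conformal extensions of affine VOAs]{A short proof of the criterion for conformal extensions of affine VOAs}
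\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamovi\'c, Arakawa, Creutzig, Linshaw, Moreau, M\"oseneder Frajria and Papi gave sufficient conditions for the simple quotient of a vertex operator superalgebra to be a conformal extension of its affine subalgebra, and for it to equal this subalgebra. We prove their criterion by a direct computation with the modes of the coset Virasoro vector. The proof uses neither an invariant form on the vertex algebra nor the Kazhdan--Lusztig category, and it works at every non-critical level.

We also identify a hypothesis in weight $\frac12$, automatic for $\W$-algebras, which is needed for the second conclusion.
\end{abstract}

\maketitle

\section{Introduction}

Fix a basic classical Lie superalgebra $\g$ and an $\mf{sl}_2$-triple $(e,h,f)$ in its even part, with centralizer $\g^\natural$. The weight-one fields of the $\W$-algebra $\W^k(\g,f)$ generate an affine vertex algebra $V^{k^\natural}(\g^\natural)$ \cite{KW}. The level $k$ is \emph{conformal} when the Sugawara vector of this subalgebra becomes the conformal vector of the simple quotient $\W_k(\g,f)$. It is \emph{collapsing} when the subalgebra maps onto $\W_k(\g,f)$.

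Such levels were studied in \cite{AKMPP} for minimal $f$, through explicit $\lambda$-brackets, and in \cite{AEM} for admissible $k$, through the asymptotics of characters. An approach that needs only the generators of low weight was introduced in \cite{AMP23}. The main result of \cite{Seven} is a criterion, stated for general vertex operator superalgebras, in terms of the weight-two part of the affine commutant. It yields long lists of conformal and collapsing levels. Some cases left undecided by these criteria have recently been settled in \cite{AMP26}.

\subsection{Results}
This note gives an elementary proof of the criterion of \cite{Seven}, in the following form. The notation is explained in Section~\ref{Sub:assumptions}.

\begin{criterion}[{cf.\ \cite[Criterion 2.4 and Remark 2.5]{Seven}}]
\label{criterion}
Let $\pi\colon V\to L$ be the projection of a conical vertex operator superalgebra onto its simple quotient. Let $\fa=\fz\oplus\fa_1\oplus\dots\oplus\fa_s$, where $\fz$ is an abelian Lie algebra and each $\fa_j$ is a simple Lie algebra or some $\mf{osp}_{1|2n}$. Let $k$ be a level which is non-degenerate on $\fz$, and $\varphi\colon V^k(\fa)\to V$ a homomorphism with image $U$. Consider the conditions:
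\begin{enumerate}[{\rm (A)}]
\item $k_j+h_j^\vee\neq0$ for $j=1,\dots,s$,
\item $V_1=\varphi(\fa)$, and this space consists of primary vectors,
\item $V$ has the same central charge as $V^k(\fa)$,
\item $\dim\Com(U,V)_2\leq 1$,
\item $V$ has strong generators $y_i$ of weight $h_i$, each lying in an irreducible $\fa$-submodule of highest weight $\lambda_i$, with $h_i\neq h_{\lambda_i}$ whenever $h_i>1$.
\end{enumerate}
Then:
\begin{enumerate}[{\rm (i)}]
\item Under {\rm (A)--(E)}, we have $L\cong L_k(\fa)$ if and only if $\pi(V_{1/2})=0$. This is the case if $V_{1/2}=0$, and more generally if $h_i\neq h_{\lambda_i}$ also when $h_i=\frac12$.
\item Under {\rm (A)--(D)}, the map $\pi\circ\varphi$ preserves the conformal vectors, so that $L$ is a conformal extension of $\pi(U)$.
\end{enumerate}
\end{criterion}

The statement differs from the one in \cite{Seven} in three respects. First, the hypothesis $k_j+h_j^\vee\notin\Q_{\leq0}$ is weakened to (A), which only asks that the Sugawara vector exist. Second, weight $\frac12$ is not mentioned in \cite{Seven}, and conclusion (i) is false without some restriction there (Example~\ref{Ex:fermions}). The restriction above is necessary and sufficient, and it holds for all the $\W$-algebras considered in \cite{Seven}. Third, when $\fa$ has several summands, $h_\lambda$ means the sum of their contributions. This is how (E) is used in \cite[Section 4]{Seven}, and testing each summand separately would not suffice (Example~\ref{Ex:lattice}).

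The idea of the proof is as follows. Let $T$ be the conformal vector of $V$ minus the Sugawara vector. Its zero mode $T_0$ commutes with the currents and kills $V_0+V_1$. Hence \emph{the positive modes of the currents kill all of $T_0V_2$}, and the $\fa$-invariant vectors of $T_0V_2$ lie in the commutant. With (C) and (D), this forces $T_2V_2=0$. Locality and the Virasoro relations then show that $T$ generates a proper ideal.

\subsection{History and comparison with earlier proofs}
We know of two earlier arguments.

The proof in \cite[Section 2]{Seven} determines the whole commutant of $\pi(U)$ in $L$. It shows that this commutant is simple, following \cite{ACK}. This requires the invariant bilinear form of \cite{Li}, extended to superalgebras, and the projectivity of $V^k(\fa)$ in the Kazhdan--Lusztig category \cite[Lemma 2.1]{ACL}. It then uses \cite[Theorem 8.1]{CL} to see that this commutant is a quotient of $\Com(U,V)$. The restriction on the level comes from these steps.

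For $\W$-algebras, that restriction is removed in \cite[Proposition 3.4]{Seven} by a second argument. It first moves the invariant generators of weight two into the commutant by computing correction terms, separately for the simple summands and for the center \cite[Lemma 3.2]{Seven}. It then applies \cite[Theorem 1.1]{AMP23}. That theorem takes the vanishing of $T_2$ on the generators of weight two as a hypothesis. Its proof uses a conjugate-linear involution of $V$ and the invariant Hermitian form of \cite{KMP}.

The proof below uses none of these results. Besides the vertex algebra axioms, it needs the Sugawara construction and the complete reducibility of finite-dimensional modules over $\fa_1\oplus\dots\oplus\fa_s$. The main new step is the use of $T_0$ in Lemma~\ref{Lem:weight-two}, which replaces both the structure theory of commutants and the correction terms. Proposition~\ref{Pro:ideal} replaces the invariant form.

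Several ideas are borrowed. The vector $T$ is that of the coset construction \cite{GKO}. The observation that conformality is decided by the action of $T_2$ on $V_2$ is due to \cite{AMP23}, and our deduction of (i) from (ii) is essentially the proof of \cite[Theorem 1.2]{AMP23}. The description of the ideal generated by a vector is, up to skew-symmetry, a well-known result of Dong--Mason and Li \cite[Proposition 4.5.6]{LL}; we include a proof. The trace argument for the center is that of Jacobson's lemma \cite{Jac}.

\section{Sufficient conditions for conformal embeddings}

\subsection{Assumptions}
\label{Sub:assumptions}
We work over $\C$. A vertex operator superalgebra $V$, with conformal vector $\omega$, is \emph{conical} if its weight spaces $V_h$ are finite-dimensional, vanish unless $h\in\frac12\Z_{\geq0}$, and $V_0=\C\vac$. Ideals are graded by weight, so an ideal is proper exactly when it meets $V_0$ trivially. Thus $V$ has a largest proper ideal $I$, and $L=V/I$. For $a\in V_\Delta$ we write $Y(a,z)=\sum_n a_nz^{-n-\Delta}$, so that $a_nV_h\subset V_{h-n}$.

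Let $\fa$, $k$, $\varphi$, $U$ be as in Criterion~\ref{criterion}, and assume (A) and (B) from now on. The level $k$ is an invariant form on $\fa$. Its restriction to $\fa_j$ is $k_j(-,-)_j$, where $(-,-)_j$ is the normalized form, with dual Coxeter number $h_j^\vee$. For $x\in\fa$ we abbreviate $\varphi(x)_n$ to $x_n$, and we let $\fa$ act on $V$ by the zero modes. Since the currents generate $U$,
\[
C:=\Com(U,V)=\{v\in V : x_nv=0\text{ for all }x\in\fa,\ n\geq0\}.
\]

We use two classical facts. The first is that finite-dimensional modules over $\fs=\fa_1\oplus\dots\oplus\fa_s$ are completely reducible (Weyl's theorem, and \cite{DH} in the super case).

The second is the Sugawara construction \cite[Section 5.7]{Kac}. By (A), the form $k|_{\fz}\oplus\bigoplus_j(k_j+h_j^\vee)(-,-)_j$ on $\fa$ is non-degenerate. Let $\sum_r p^r\otimes q^r$ be its Casimir tensor. Then $\frac12\sum_rp^r_{-1}q^r_{-1}\vac$ is a conformal vector of $V^k(\fa)$ for which the currents are primary of weight one. In particular $V^k(\fa)$ is conical, with simple quotient $L_k(\fa)$. The image $S\in V_2$ of this vector satisfies
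\begin{equation}
\label{eq:sugawara}
S_0=\Omega+\sum_{n>0}\sum_rp^r_{-n}q^r_n,\qquad\text{where }\ \Omega=\tfrac12\sum_rp^r_0q^r_0 .
\end{equation}
On an irreducible $\fa$-module of highest weight $\lambda=(\lambda^{0},\lambda^{1},\dots,\lambda^{s})$, the Casimir operator $\Omega$ acts by the scalar
\begin{equation}
\label{eq:h}
h_\lambda=\frac{(\lambda^0,\lambda^0)_0}{2}+\sum_{j=1}^s\frac{(\lambda^j,\lambda^j+2\rho_j)_j}{2(k_j+h_j^\vee)}.
\end{equation}
Here $(-,-)_0$ is the form on $\fz^*$ dual to $k|_\fz$, and $\rho_j$ is the Weyl vector of $\fa_j$.

Put $T=\omega-S$. By (B), $[\omega_m,x_n]=-nx_{m+n}=[S_m,x_n]$, that is,
\begin{equation}
\label{eq:commute}
[T_m,x_n]=0\qquad(x\in\fa,\ m,n\in\Z).
\end{equation}
Hence the $T_m$ commute with the $S_n$, so they satisfy the Virasoro relations, with central charge the difference of those of $V$ and $V^k(\fa)$. In particular $T=T_{-2}\vac$ lies in $C_2$, we have $T_0T=2T$, and (C) says that $T_2T=0$. For $m\geq0$ the operator $T_m$ kills $\vac$, so by \eqref{eq:commute} it kills $U$. By (B), this gives
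\begin{equation}
\label{eq:low}
T_m(V_0+V_1)=0\qquad(m\geq0).
\end{equation}

\subsection{Main criterion}

\begin{Lem}
\label{Lem:weight-two}
If {\rm (A)--(D)} hold, then $T_2V_2=0$.
\end{Lem}

\begin{proof}
We may assume $T\neq0$, so that $C_2=\C T$ by (D). Let $P=T_0V_2$, an $\fa$-submodule of $V_2$ containing $T$. By \eqref{eq:commute} and \eqref{eq:low},
\begin{equation}
\label{eq:key}
x_nP=T_0x_nV_2\subset T_0(V_0+V_1)=0\qquad(x\in\fa,\ n>0).
\end{equation}
So the invariants of $P$ lie in $C_2$, that is, $P^{\fa}=\C T$. We claim that
\begin{equation}
\label{eq:split}
P=\C T+\fa P .
\end{equation}
If $\fz$ acts semisimply, then $P$ is completely reducible and the claim is clear. The general case is checked below.

Now $T_2$ kills $T$ by (C). It also kills $\fa P$, because $T_2x_0P=x_0T_2P\subset x_0V_0=0$. Thus $T_2P=0$. For $v\in V_2$ we conclude that
\[
2T_2v=T_2T_0v-T_0T_2v\in T_2P+T_0V_0=0 .
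\]

It remains to check \eqref{eq:split} for an arbitrary action of $\fz$. We have $P=P^{\fs}+\fs P$, and the generalized $\fz$-weight spaces of non-zero weight in $P^\fs$ lie in $\fz P$. So it suffices to show that the one of weight zero, say $N$, equals $\C T$. If not, $\fz$ kills a non-zero class $u+\C T$ in $N/\C T$. Since $u\notin P^\fa$, there is $b\in\fz$ with $b_0u=T$. Then $T_0=[b_0,u_0]$, so $T_0^m=[b_0,u_0T_0^{m-1}]$ has (ordinary) trace zero on $V_2$ for all $m\geq1$. Hence $T_0$ is nilpotent on $V_2$, which contradicts $T_0T=2T$.
\end{proof}

\begin{Pro}
\label{Pro:ideal}
If $T_2V_2=0$, then $K=\sum_{n\in\Z}T_nV$ is a proper ideal of $V$.
\end{Pro}

\begin{proof}
Let $a,v\in V$, and let $F=\sum_jF_j(z)w^j$ be the series $Y(a,z)Y(T,w)v$ with its coefficients reduced modulo $K$. We have $F_j=0$ for $j\ll0$. The coefficients of $Y(T,w)Y(a,z)v$ lie in $K$, so locality gives $(z-w)^dF=0$ for some $d\geq0$. If $j$ were least with $F_j\neq0$, the coefficient of $w^j$ in $(z-w)^dF$ would be $z^dF_j(z)\neq0$. Hence $F=0$. So $K$ is stable under all modes, including the translation operator $\omega_{-1}$, and it is an ideal.

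Its weight-zero part is $\sum_{n\geq0}T_nV_n$. The terms with $n\leq2$ vanish by \eqref{eq:low} and the hypothesis. For $n\geq3$ we have $(n-2)T_n=[T_{n-1},T_1]$, so by induction
\[
T_nV_n\subset T_{n-1}V_{n-1}+T_1V_1=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Criterion~\ref{criterion}]
(ii) By Lemma~\ref{Lem:weight-two} and Proposition~\ref{Pro:ideal}, $T=T_{-2}\vac\in K\subset I$. Hence $\pi(\omega)=\pi(S)$.

(i) Applying $\omega_0=T_0+S_0$ to $y_i$ and using \eqref{eq:sugawara}, we get
\begin{equation}
\label{eq:generator}
(h_i-h_{\lambda_i})\,y_i\equiv\sum_{n>0}\sum_rp^r_{-n}q^r_ny_i\pmod I .
\end{equation}
Assume $\pi(V_{1/2})=0$. Then the vertex subalgebra $W=U+I$ contains $V_h$ for $h\leq1$. Suppose that $W\neq V$, and take a generator $y_i\notin W$ of least weight. Then $h_i>1$, and by strong generation $W$ contains all vectors of weight less than $h_i$, in particular the $q^r_ny_i$ with $n>0$. By \eqref{eq:generator} and (E), $y_i\in W$, a contradiction. So $\pi\circ\varphi$ is onto, and $L\cong L_k(\fa)$ because $L$ is simple.

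Conversely, $L_k(\fa)$ has only integral weights, so $L\cong L_k(\fa)$ forces $\pi(V_{1/2})=0$. Finally, $V_{1/2}$ is spanned by the $y_i$ with $h_i=\frac12$, and for these the right-hand side of \eqref{eq:generator} is zero. They therefore lie in $I$ if $h_i\neq h_{\lambda_i}$.
\end{proof}

\section{Conformal embeddings in $\W$-algebras}

The operator $T_0$ also lets one read off condition (D) from the generators.

\begin{Lem}
\label{Lem:count}
Under {\rm (A)} and {\rm (B)}, the operator $T_0$ induces an isomorphism from $(V_2/U_2)^{\fa}$ onto $C_2$.
\end{Lem}

\begin{proof}
Since $T_0$ kills $U$, it induces an $\fa$-map $V_2/U_2\to T_0V_2$. This map sends invariants into $C_2$ by \eqref{eq:key}, which used only (A) and (B). If the class of $v\in V_2$ is invariant, then $S_0v\in U_2$ by \eqref{eq:sugawara} and (B). So $T_0v\equiv2v$ modulo $U_2$, which gives injectivity. If $v\in C_2$, then $S_0v=0$ and $T_0v=2v$, which gives surjectivity.
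\end{proof}

Let now $V=\W^k(\g,f)$ with $k\neq-h^\vee$, graded by means of the eigenspaces $\g_j$ of $\frac12\operatorname{ad}h$. We recall its structure from \cite[Theorem 4.1]{KW}, in the equivariant form of \cite[Theorem 4.1]{AMP23}. It is freely and strongly generated by a copy of the $\g^\natural$-module $\g^f=\bigoplus_{j\geq0}\g^f_{-j}$, in which $\g^f_{-j}$ has weight $1+j$ and $\g^f_0=\g^\natural$ gives the currents. The currents are primary \cite[Theorem 7.4(b)]{KMP}.

Thus $V$ is conical, (B) holds, $V_{1/2}=0$, and $V_2/U_2\cong\g^f_{-1}$. Combining Lemma~\ref{Lem:count} with Criterion~\ref{criterion}, we recover \cite[Lemma 3.2 and Proposition 3.4]{Seven}.

\begin{Co}
Suppose that $(\fa,k)=(\g^\natural,k^\natural)$ is as in Criterion~\ref{criterion} and satisfies {\rm (A)}. Then $\dim C_2=\dim(\g^f_{-1})^{\g^\natural}$. If this number is one and $\W^k(\g,f)$ has the same central charge as $V^{k^\natural}(\g^\natural)$, then the level is conformal. If {\rm (E)} holds as well, it is collapsing.
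\end{Co}

\section{Examples}

We close with the two examples announced in the introduction. Let $E$ be a simple conical vertex operator superalgebra which is a conformal extension of $L_k(\fa)$, with $E_1=\fa$. Put $V=E\otimes\mathrm{Vir}^0$, where $\mathrm{Vir}^0$ is the universal Virasoro vertex algebra of central charge zero. The commutant $C$ is killed by $S_0$, which is the weight operator of $E$, so $C=\vac\otimes\mathrm{Vir}^0$. Hence $V$ satisfies (B)--(D), and its simple quotient is $L=E$. In both examples the levels are positive integers, so the stronger form of (A) in \cite{Seven} holds too.

\begin{Ex}
\label{Ex:fermions}
Let $E$ be generated by three free fermions $\psi^1,\psi^2,\psi^3$. Its even part is $L_2(\mf{sl}_2)$, with the same conformal vector. The vectors $\omega,\psi^1,\psi^2,\psi^3$ strongly generate $V$. Only $\omega$ has weight greater than one, and it spans a trivial $\mf{sl}_2$-module, so (E) holds. But $L=E$ is not isomorphic to $L_2(\mf{sl}_2)$. The condition on $V_{1/2}$ in (i) therefore cannot be omitted.
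\end{Ex}

\begin{Ex}
\label{Ex:lattice}
Let $E$ be the vertex algebra of the even lattice spanned by the root lattice $A_1^{8}$ and the vector $(\varpi,\dots,\varpi)$, where $\varpi$ is the fundamental weight of $\mf{sl}_2$. It is a proper conformal extension of $L_1(\mf{sl}_2)^{\otimes8}$. Here $V$ is strongly generated by the currents, by $\omega$, and by a copy of $(\C^2)^{\otimes8}$ in weight two. On the last space each summand $\mf{sl}_2$ contributes $\frac14\neq2$ to \eqref{eq:h}, and yet $L\not\cong L_1(\mf{sl}_2)^{\otimes8}$. So (E) must be imposed on the sum \eqref{eq:h}, which here equals $2$.
\end{Ex}

\end{document}
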